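\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\UU}{\mathscr{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lker}{lker}
\newcommand{\iHom}{\underline{\Hom}}

\begin{document}

\title{Planar Delannoy categories have wild abelian envelopes}
\author{Claude}
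\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the problem of D\'ecoppet and Snyder, to classify the local abelian envelopes of the non-semisimple planar Delannoy categories, is wild in every characteristic.
We construct infinitely many locally finite envelopes, indexed by pairs of permutations.
We recover the first-order theory of any finite or pseudofinite graph from a suitable envelope.
We deduce that there are at least continuum many envelopes, and that the existence of a locally finite envelope with prescribed exactness properties is undecidable.
\end{abstract}
\maketitle

\section{Introduction}
This paper does three things.
(1)~We build new faithful functors from the planar Delannoy categories to a semisimple tensor category, by spreading the diagonal of a matrix algebra along a line.
(2)~We show that a crossing, which the planar categories lack, appears in the corresponding abelian envelopes.
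(3)~We use the crossing to express first-order logic by kernels and images. It follows that classifying the envelopes is at least as hard as classifying the theories of pseudofinite graphs.

We first give the background for each of these points and then state the results.

\subsection{Local abelian envelopes}
A monoidal category presented by diagrams and skein relations usually has no kernels, and one would like to complete it to an abelian tensor category.
Coulembier \cite{Cou23} proved that the faithful functors from such a category to tensor categories are governed by a family of universal ones, the \emph{local abelian envelopes}.

The Delannoy categories show that this family can have more than one member.
Harman and Snowden \cite{HS} attached a symmetric monoidal category to an oligomorphic group with a measure. The group of increasing bijections of $\mathbb{R}$ has four measures, which give four categories $\SSS_1,\dots,\SSS_4$.
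The first is semisimple \cite{HSS24}.
Coulembier, Harman and Snowden \cite{CHS26} found that the second has more than one local abelian envelope, and Coulembier and Snowden \cite{CS26} described its two envelopes.

\subsection{Planar Delannoy categories}
D\'ecoppet and Snyder \cite{DS26} removed the symmetric braiding from these categories. They obtained four planar categories $\PP_1,\dots,\PP_4$, which are related to the $\SSS_i$ as non-crossing partitions are related to all partitions. As they report, $\PP_1$ was found independently by Liu and Lu as an exchange relation planar algebra in the sense of Landau \cite{Lan02}.
The category $\PP_1$ is semisimple, the other three are not, and $\PP_2\cong\PP_3$.

In the Outlook of \cite{DS26}, D\'ecoppet and Snyder ask for a classification of the local abelian envelopes of $\PP_2$ and $\PP_4$ along the lines of \cite{CS26}.
We show that the planar problem is of a different order of difficulty. See Figure~\ref{Figure:count}.

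\begin{figure}[h]
\begin{tabular}{|l|l|}
\hline
\emph{Category} & \emph{Local abelian envelopes} \\ \hline
$\SSS_1$ & one \cite{HSS24} \\ \hline
$\SSS_2$ & two \cite{CS26} \\ \hline
$\PP_2$, $\PP_3$, $\PP_4$ & infinitely many locally finite ones, at least $2^{\aleph_0}$ in all \\ \hline
\end{tabular}
\caption{Symmetric and planar Delannoy categories. The last row is proved here.}\label{Figure:count}
\end{figure}

\subsection{A hidden crossing}
The category $\PP_i$ is freely generated by a Frobenius algebra with a non-commutative analogue of a total order. In a planar diagram only neighbouring strings can be compared, so diagrams say little about such an algebra.
Kernels are not restricted in this way. If $Z$ is an endomorphism of $V$, the kernel of $Z\otimes\id\otimes\id-\id\otimes\id\otimes Z$ on $V\otimes M\otimes V$ relates two strings across a third.
When $Z$ has a cyclic vector, linear conditions of this kind determine the flip of $V$ with $M$. We arrange for such a pair $(V,Z)$ to be computable from the generating algebra.

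\subsection{Connections with other areas}
Our matrix blocks are associative versions of the standard Manin triple, compare Aguiar \cite{Agu01}. Pairs of orderings of a finite set also parameterize solutions of the associative Yang--Baxter equation in the work of Schedler \cite{Sch03} and Polishchuk \cite{Pol09}.
Ordered algebras of type $4$ in vector spaces were first obtained in \cite[Theorem D]{DS26}, where the resulting functors are not faithful. The lexicographic sum that we use on the diagonal comes from \cite{CHS26,DS26}.

The use of ultraproducts to build tensor categories goes back to Deligne \cite{Del07}. From logic we take the usual translation of formulas into subobjects, a folklore coding of graphs by two orders, and Trakhtenbrot's theorem.

\subsection{Definitions}
Let $k$ be an algebraically closed field of any characteristic. All categories are essentially small, and all categories and functors are $k$-linear.

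\begin{definition}
A \emph{tensor category} is a rigid abelian monoidal category with simple unit $\one$, linear over the field $\End(\one)\supset k$. It is \emph{locally finite} if its objects have finite length and its morphism spaces are finite dimensional over $k$. A \emph{tensor functor} is an exact monoidal functor between tensor categories.
\end{definition}

We write \emph{envelope} for local abelian envelope (Theorem \ref{Thm:Coulembier}).
A \emph{construction} is a finite recipe that starts from the generating algebra, forms tensor products, kernels and cokernels, and demands that certain morphisms be zero or invertible. It \emph{succeeds} in an envelope if all its demands are met there (Definition \ref{Def:construction}).

Graphs are simple and non-empty. A complete first-order theory of graphs is \emph{pseudofinite} if each of its sentences holds in some finite graph. This includes the theories of finite graphs.

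\subsection{Main results}
Fix $i\in\{2,3,4\}$.
We construct our algebras in Theorem \ref{Thm:existence} and prove that they give faithful functors in Theorem \ref{Thm:faithful}. No two of them have the same envelope.

\begin{theorem}[Infinitely many envelopes]\label{Main1}
There is an injection from $\bigsqcup_{n\geq0}S_n\times S_n$ to the set of locally finite envelopes of $\PP_i$.
\end{theorem}

We distinguish them by a construction that does not depend on $n$ (Theorem \ref{Thm:interpretation}). This uniformity lets us pass to limits.

\begin{theorem}[Wildness]\label{Main2}
One can compute a construction $C_\tau$ from every first-order sentence $\tau$ about graphs, and attach an envelope $\UU_T$ of $\PP_i$ to every complete pseudofinite theory $T$ of graphs, so that
$$T=\{\tau \mid C_\tau \text{ succeeds in } \UU_T\}.$$
In particular $\PP_i$ has at least $2^{\aleph_0}$ envelopes.
\end{theorem}

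The last result concerns all locally finite envelopes, including those that we do not construct.

\begin{theorem}[Undecidability]\label{Main3}
The construction $C_\tau$ succeeds in some locally finite envelope of $\PP_i$ if and only if $\tau$ holds in some finite graph. Hence no algorithm decides whether a given construction succeeds in some locally finite envelope of $\PP_i$.
\end{theorem}

Our answer to the classification problem is therefore a negative one, and we do not parameterize all the envelopes. The locally finite ones might still be indexed by combinatorial data. By Theorem \ref{Main3}, no such indexing can come with a procedure that decides which exactness properties occur.

\subsection{Organization of the paper}
Section \ref{Sec:prelim} collects the results that we quote and defines constructions.
Section \ref{Sec:orders} introduces the new algebras, and Section \ref{Sec:faithful} proves faithfulness.
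Section \ref{Sec:crossing} produces the crossing.
Section \ref{Sec:interpretation} translates sentences into constructions.
Section \ref{Sec:wild} proves the three main theorems.
Two direct verifications are placed in the Appendix.

\section{Preliminaries}\label{Sec:prelim}

\subsection{Envelopes}
In a tensor category the tensor product is exact in each variable. Since $\one$ is simple, the evaluation of a non-zero object is an epimorphism. Therefore a tensor product of non-zero objects is non-zero, and every tensor functor is faithful.

\begin{theorem}[Coulembier \cite{Cou23}]\label{Thm:Coulembier}
Let $\mathscr{A}$ be a rigid monoidal category with $\End(\one)=k$. There is a family of faithful monoidal functors $\mathscr{A}\to\UU_\alpha$ to tensor categories with the following property. Every faithful monoidal functor $F$ from $\mathscr{A}$ to a tensor category is isomorphic, for exactly one $\alpha$, to the composite of $\mathscr{A}\to\UU_\alpha$ with a tensor functor.
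\end{theorem}

We call this $\UU_\alpha$ the envelope of $F$. If the target of $F$ is locally finite, then so is its envelope, because tensor functors are faithful and exact.

\subsection{Kriz algebras}
For a Frobenius algebra $(A,m,u,\Delta,\ep)$, let $c=\Delta u$ be the copairing dual to $\ep m$. We often describe morphisms as if objects had elements. For instance $1$ stands for $u$, and $\Delta(x)=(x\otimes1)c$.

\begin{definition}[{\cite[Definition 1.12]{DS26}}]\label{Def:Kriz}
A \emph{Kriz algebra of type $i$} in a monoidal category is a Frobenius algebra $A$ with $m\Delta=\id$, together with idempotents $p_+,p_-\in\End(A)$, such that
\begin{itemize}
\item[(K1)] $p_++p_-=\id+u\ep$;
\item[(K2)] $p_+$ and $p_-$ are dual to each other under the pairing $\ep m$;
\item[(K3)] $m(p_\pm\otimes p_\pm)=p_\pm m(p_\pm\otimes p_\pm)$;
\item[(K4)] $\ep p_\pm=\kappa_\pm\ep$, where $(\ep u,\kappa_+,\kappa_-)$ is $(-1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$ for $i=1,2,3,4$ respectively;
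\item[(K5)] $\ep m(\id\otimes p_\pm)\Delta=\ep$.
\end{itemize}
The planar Delannoy category $\PP_i$ is the free monoidal category on a Kriz algebra of type $i$.
\end{definition}

Thus monoidal functors out of $\PP_i$ correspond to Kriz algebras of type $i$. Exchanging $p_+$ and $p_-$ identifies $\PP_2$ with $\PP_3$, so it is enough to treat $i=2,4$.

\subsection{Symmetric Delannoy categories}\label{Sec:facts}
The category $\SSS_i$ is generated by a commutative Kriz algebra $\mathscr{C}(\mathbb{R})$ of type $i$, for which $p_\pm$ have the integral kernels $[x\leq y]$ and $[x\geq y]$. We use the following facts.
\begin{itemize}
\item[(D1)] The algebra $\Hom(\one,\mathscr{C}(\mathbb{R})^{\otimes r})$ in $\SSS_i$ is the algebra of functions on $\mathbb{R}^r$ that are invariant under increasing bijections of $\mathbb{R}$ \cite{HS}. It does not depend on $i$.
\item[(D2)] Every commutative Kriz algebra of type $i$ in a symmetric tensor category is the image of $\mathscr{C}(\mathbb{R})$ under a symmetric monoidal functor out of $\SSS_i$ (\cite[Theorem 7.13]{CHS26} and \cite[Theorem A]{DS26}).
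\item[(D3)] The functor $\Phi_i:\PP_i\to\SSS_i$ defined by $\mathscr{C}(\mathbb{R})$ is faithful \cite[Theorem B]{DS26}. In particular $\End(\one)=k$ in $\PP_i$.
\item[(D4)] The Karoubi envelope $\DD$ of $\SSS_1$ is a semisimple, locally finite, symmetric tensor category \cite{HSS24}.
\end{itemize}

\begin{notation}
Let $E$ be the Kriz algebra $\mathscr{C}(\mathbb{R})$ of type $1$ in $\DD$. By \cite[Remark 1.13]{DS26}, we have $E=E^+\oplus k1\oplus E^-$, and $p_\pm$ is the projection onto $E^\pm$. The subobjects $E^\pm$ are closed under multiplication and killed by $\ep$, and $\ep(1)=-1$.
In a locally finite tensor category we identify finite dimensional vector spaces with sums of copies of $\one$. Their subobjects are then just their subspaces.
\end{notation}

\subsection{Constructions}
\begin{definition}\label{Def:construction}
A \emph{construction} is a finite list of instructions whose input is a Kriz algebra $A$ in a tensor category. It starts from $\one$, $A$ and the structure morphisms of $A$. Each instruction does one of the following to the objects and morphisms obtained so far:
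\begin{itemize}
\item[(1)] it forms an identity, a composite, an integer linear combination, a direct sum, a tensor product or a dual, with the accompanying canonical morphisms;
\item[(2)] it forms a kernel or a cokernel;
\item[(3)] it demands that a morphism be zero, and forms any factorization through a kernel or cokernel that this permits;
\item[(4)] it demands that a morphism be invertible, and forms the inverse.
\end{itemize}
The construction \emph{succeeds for $A$} if all its demands are met. It succeeds in an envelope of $\PP_i$ if it succeeds for the image of the generating algebra.
\end{definition}

Constructions can form images, sums and intersections of subobjects, and products of subobjects of an algebra. They can form the internal Hom $\iHom(Y,Y')=Y'\otimes Y^*$, and the maps between internal Homs given by composing with a morphism.
For $f:X\otimes Y\to Y'$ they can form the kernel $\lker f$ of the associated morphism $X\to\iHom(Y,Y')$. This is the largest subobject $X'\subset X$ such that $f$ vanishes on $X'\otimes Y$.
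For $Y\subset A$ we put $Y^\perp=\lker(\ep m:A\otimes Y\to\one)$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. The objects of the ultrapower $\DD^\omega$ are sequences of objects of $\DD$, and its morphism spaces are the ultraproducts of those of $\DD$. It is a tensor category over the field $k^\omega$.

\begin{lemma}\label{Lem:invariance}
Let $C$ be a construction.
\begin{itemize}
\item[(1)] If $G$ is a tensor functor, then $C$ succeeds for $A$ if and only if it succeeds for $G(A)$.
\item[(2)] Let $(A_a)_{a\in\mathbb{N}}$ be Kriz algebras of type $i$ in $\DD$. Then $C$ succeeds for $(A_a)$ in $\DD^\omega$ if and only if it succeeds for $\omega$-almost every $A_a$.
\end{itemize}
\end{lemma}

\begin{proof}
The functor $G$ commutes with all the operations. It is faithful and exact, so it preserves and reflects zero morphisms and isomorphisms. This proves (1) by induction on the number of instructions. In $\DD^\omega$ all the operations are computed termwise, and a morphism is zero or invertible exactly when almost all its terms are. There are finitely many demands, so (2) follows.
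\end{proof}

\section{Alternating orders}\label{Sec:orders}

\subsection{General construction}
\begin{definition}
Let $n\geq0$ and $I=\{0,3,6,\dots,6n\}$, with its usual order $<$. An \emph{alternating order} is a second total order $\prec$ on $I$ whose least element is $0$, and along which even and odd numbers alternate.
\end{definition}

Such an order is given by arranging the $n$ odd elements and the $n$ non-zero even elements separately. So the alternating orders on $I$ correspond to $S_n\times S_n$.

Fix $\prec$ and an integer $N\geq6n$. Let $D$ be the algebra of $I\times I$ matrices, with matrix units $e_{jl}$. We make it a Frobenius algebra by
$$\ep(e_{jl})=(-1)^j\delta_{jl},\qquad c_D=\sum_{j,l\in I}(-1)^l\,e_{jl}\otimes e_{lj}.$$
For $0\leq j\leq N$, put
$$h_j=\begin{cases}ke_{jj}&\text{if } j\in I,\\ \one&\text{if } j\notin I \text{ is even},\\ E&\text{if } j\notin I \text{ is odd},\end{cases}$$
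where $\one$ carries its trivial Frobenius structure. Consider the product of Frobenius algebras in $\DD$
$$A_N=D\times\prod_{j\notin I}h_j=\fn_-\oplus\fh\oplus\fn_+.$$
Here $\fh=h_0\oplus\dots\oplus h_N$, and $\fn_+$ and $\fn_-$ are spanned by the $e_{jl}$ with $j\prec l$ and with $l\prec j$ respectively.

Let $1_j$ be the unit of $h_j$, so that $\ep(1_j)=(-1)^j$. Put $t_j=1_0+\dots+1_j$ and $t_{-1}=0$.
For odd $j$ write $h_j=h_j^+\oplus k1_j\oplus h_j^-$, where $h_j^\pm=0$ if $j\in I$ and $h_j^\pm=E^\pm$ otherwise. Let $q_j\in\End(h_j)$ be the identity for even $j$, and the projection onto $h_j^+$ for odd $j$. Define
\begin{equation}\label{Eq:p}
p_+(x)=\begin{cases}x&\text{on }\fn_+,\\ q_j(x)+\ep(x)\,t_{j-1}&\text{on }h_j,\\ 0&\text{on }\fn_-,\end{cases}
\qquad\qquad p_-=\id+u\ep-p_+.
\end{equation}
Thus $<$ governs the diagonal, and $\prec$ governs the off-diagonal matrix units.

\begin{theorem}[Existence]\label{Thm:existence}
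The algebra $A_N$ is a Kriz algebra. It has type $4$ if $N$ is even, and type $2$ if $N$ is odd.
\end{theorem}

\begin{proof}
See Appendix \ref{App:existence}.
\end{proof}

\begin{notation}
Put $A_\prec=A_{6n+1}$ if $i=2$, and $A_\prec=A_{6n+2}$ if $i=4$. Let $F_\prec:\PP_i\to\DD$ be the monoidal functor defined by $A_\prec$.
\end{notation}

\subsection{Examples}
(1) For $n=0$ the algebra $A_\prec$ is $\one\times E$ or $\one\times E\times\one$. It is commutative, and it describes the line with one or both endpoints added.

(2) For $i=2$ and any $n$, the underlying algebra of $A_\prec$ is $M_{2n+1}(k)\times E^{2n+1}\times\one^{2n}$. The order $\prec$ enters only through $p_\pm$.

\section{Faithfulness}\label{Sec:faithful}
Envelopes are attached only to faithful functors, so we need the following result.

\begin{theorem}[Faithfulness]\label{Thm:faithful}
The functor $F_\prec$ is faithful for every alternating order $\prec$.
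\end{theorem}

\begin{proof}
Let $X$ be the generator of $\PP_i$. By rigidity it suffices to consider morphisms $f:\one\to X^{\otimes r}$. Let $\rho(f):\one\to E^{\otimes r}$ be $F_\prec(f)$ followed by the projection of every tensor factor onto $h_{6n+1}=E$. We show that $\rho$ is injective.

First, $\rho(f)$ does not depend on $n$ or $\prec$. Put $B=A_{6n}$, a Kriz algebra of type $4$. As a Frobenius algebra, $A_\prec$ is $B\times E$ or $B\times E\times\one$. Write $p_\pm$ as block matrices for this decomposition. By \eqref{Eq:p}, the diagonal blocks are the operators $p_\pm$ of the factors. Each off-diagonal block is $0$ or $u\ep$, according to its position only.

Take $f$ to be a planar string diagram in $m,u,\Delta,\ep,p_\pm$. Expand $\rho(f)$ as a sum over colourings of the strings by the factors, with all boundary strings coloured $E$. A block $u\ep$ cuts its string. So in each non-zero term every connected component has a single colour, and the components coloured $B$ are closed. Closed components are scalars and may be removed, innermost first. The value of a component coloured $B$ is its value in $\End_{\PP_4}(\one)=k$, by (D3). This does not depend on $B$.

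We may therefore take $n=0$. Then $A_\prec$ is commutative, and $F_\prec=\Psi\Phi_i$ for a symmetric monoidal functor $\Psi:\SSS_i\to\DD$ by (D2). Applying $\Psi$ and projecting to $E^{\otimes r}$ gives an algebra homomorphism
$$\Hom_{\SSS_i}(\one,\mathscr{C}(\mathbb{R})^{\otimes r})\longrightarrow\Hom_{\DD}(\one,E^{\otimes r}).$$
By (D1) both sides are the algebra of invariant functions on $\mathbb{R}^r$, which is generated by the functions $[x_a<x_b]$. Each generator is obtained from $(\id\otimes(p_+-\id))c$ by adding units and permuting factors. The $E\otimes E$ component of this morphism for $A_\prec$ is the same morphism for $E$. Hence the homomorphism fixes the generators and is the identity. Finally, $\Phi_i$ is faithful by (D3).
\end{proof}

\section{The crossing}\label{Sec:crossing}
In this section we describe a construction $C_0$ in three steps. The instructions make sense for any Kriz algebra $A$, and they do not involve $n$. After each step we compute the outcome for $A=A_\prec$.

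\subsection{The matrix block}
Let $U$ be the image of $p_+$, and put
$$R=\lker\big((\id-p_+)m\big),\qquad D'=AR.$$
Thus $R$ is the largest right ideal of $A$ contained in $U$. Demand that $D'\oplus D'^\perp\to A$ be invertible, and let $\pi:A\to D'$ be the resulting projection.

\begin{lemma}\label{Lem:block}
For $A=A_\prec$ the demand is met, $D'=D$, and $D'^\perp=\prod_{j\notin I}h_j$.
\end{lemma}

\begin{proof}
We have $p_+(e_{00})=e_{00}$. Since $0$ is the least element for $\prec$, all other $e_{0l}$ lie in $\fn_+$. So the right ideal $e_{00}D$ is contained in $U$, and $R\neq0$.

Let $j\notin I$. Then $R1_j$ is a right ideal of $h_j$, and $p_+$ is the identity on it. By \eqref{Eq:p}, the component of $p_+$ from $h_j$ to $h_0$ is $\ep$. So $\ep$ vanishes on $R1_j$. The pairing on $h_j$ is non-degenerate, so $R1_j=0$. Therefore $0\neq R\subset D$. The algebra $D$ is simple, so $AR=D$. The remaining claims hold because $A_\prec$ is a product of Frobenius algebras.
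\end{proof}

\subsection{The diagonal}
Let $V$ be the image of $\pi p_+:D'^\perp\to D'$. Make the following demands:
\begin{itemize}
\item[(1)] $V$ is closed under $m$, and $v=\pi u$ is a monomorphism into $V$ and a unit for $V$;
\item[(2)] the pairing $\ep m$ is non-degenerate on $V$, so that $V$ is a Frobenius algebra with a coproduct $\Delta_V$;
\item[(3)] $\sigma=m\Delta_V$ is invertible;
\item[(4)] $\pi p_+$ restricts to an endomorphism $\Sigma$ of $V$.
\end{itemize}
Then put
$$Z=\Sigma\sigma-m(\id\otimes\Sigma)\Delta_V\in\End(V).$$

\begin{lemma}\label{Lem:diagonal}
For $A=A_\prec$ the demands are met. The object $V$ is spanned by the diagonal matrix units $e_j=e_{jj}$, and
\begin{equation}\label{Eq:Z}
Ze_j=\sum_{l\in I,\ l<j}e_l.
\end{equation}
With $z$ acting by $Z$, the space $V$ is the free $k[z]/(z^{2n+1})$-module generated by $v$.
\end{lemma}

\begin{proof}
For $j\notin I$, the map $\pi p_+$ is given on $h_j$ by $x\mapsto\ep(x)\sum_{l\in I,\,l<j}e_l$. The values $j=1,4,\dots,6n+1$ give all the partial sums of $e_0+e_3+\dots+e_{6n}$. So $V$ is the algebra of diagonal matrices, and $v=\sum_je_j$. Moreover
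$$\Delta_V(e_j)=(-1)^je_j\otimes e_j,\qquad\sigma e_j=(-1)^je_j,\qquad\Sigma e_j=[j\text{ even}]\,e_j+(-1)^j\sum_{l\in I,\ l<j}e_l.$$
The demands and \eqref{Eq:Z} follow. By \eqref{Eq:Z}, the operator $Z$ is nilpotent, and its image is the hyperplane spanned by the $e_l$ with $l\neq6n$. So $Z$ is a single Jordan block. The vector $v$ lies outside its image, and is therefore cyclic.
\end{proof}

\subsection{The flip}
For an object $M$, let $H_M$ be the kernel of the endomorphism
$$T\longmapsto T(Z\otimes\id_M)-(\id_M\otimes Z)T$$
of $\iHom(V\otimes M,M\otimes V)$. Restriction along $v$ gives a morphism
$$r_M:H_M\longrightarrow\iHom(M,M\otimes V),\qquad T\longmapsto T(v\otimes\id_M).$$
Demand that $r_M$ be invertible for $M=\one$, $V$ and $D'$. Applying $r_M^{-1}$ to $\id_M\otimes v$ gives a morphism $\beta_M:V\otimes M\to M\otimes V$. It is the unique one such that
\begin{equation}\label{Eq:beta}
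\beta_M(Z\otimes\id_M)=(\id_M\otimes Z)\beta_M,\qquad\beta_M(v\otimes\id_M)=\id_M\otimes v.
\end{equation}
Finally, demand that $m\beta_V=m$ on $V\otimes V$. This completes $C_0$.

\begin{theorem}[Crossing]\label{Thm:crossing}
The construction $C_0$ succeeds for $A_\prec$, and each $\beta_M$ is the flip of vector spaces.
\end{theorem}

\begin{proof}
Here $V$ and $M$ are vector spaces. By Lemma \ref{Lem:diagonal}, $V\otimes M$ is the free $k[z]/(z^{2n+1})$-module on $v\otimes M$, and $M\otimes V$ is a module over the same ring. The space $H_M$ consists of the module maps between them, so $r_M$ is bijective. The flip satisfies \eqref{Eq:beta}, and $V$ is commutative.
\end{proof}

\begin{remark}
By Lemma \ref{Lem:invariance}, the morphisms $\beta_M$ already exist in the envelope of $F_\prec$, although $\PP_i$ admits no braiding \cite[Remark 2.42]{DS26}.
\end{remark}

For Theorem \ref{Main3} we also need a converse.

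\begin{proposition}\label{Prop:finite}
Suppose that $C_0$ succeeds for a Kriz algebra in a locally finite tensor category. Then $V$ is the algebra $k^\Omega$ of functions on a non-empty finite set $\Omega$, and $\beta_V$ is the flip.
\end{proposition}

\begin{proof}
Let $V_0\subset V$ be the sum of the images of the morphisms $Z^av:\one\to V$, $a\geq0$. It is stable under $Z$, and it is a finite sum of copies of $\one$.

Suppose that $V/V_0\neq0$. Its endomorphism algebra is finite dimensional, so $Z-\lambda$ is not invertible on $V/V_0$ for some $\lambda\in k$. By finite length, the cokernel $Y$ of $Z-\lambda$ on $V/V_0$ is non-zero. Then $Z-\lambda$ is not an epimorphism on $V$, so its kernel $Y'\subset V$ is non-zero as well. The maps $V\twoheadrightarrow Y$ and $Y'\hookrightarrow V$ embed the non-zero object $Y'\otimes Y^*$ in $\iHom(V,V)$. On this subobject, composing with $Z$ on either side is multiplication by $\lambda$, and restriction along $v$ is zero. So it lies in the kernel of $r_\one$, a contradiction.

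Thus $V=V_0$ is a vector space. The flip satisfies \eqref{Eq:beta}, so it equals $\beta_V$, and $V$ is commutative. The bimodule map $\Delta_V\sigma^{-1}$ splits $m$, so $V$ is separable. It is non-zero because $v$ is a monomorphism. Since $k$ is algebraically closed, $V\cong k^\Omega$.
\end{proof}

\section{Interpretation}\label{Sec:interpretation}
Let $\mathcal{L}$ be the first-order language with equality and two binary relation symbols $<$ and $\prec$. We extend $C_0$ so that it produces a subobject $[\theta]\subset V^{\otimes r}$ for each $\mathcal{L}$-formula $\theta(x_1,\dots,x_r)$.

Write each permutation, once and for all, as a product of adjacent transpositions. Using $\beta_V$ we can then permute the factors of $V^{\otimes r}$, and we can define the factorwise multiplication $m_r:V^{\otimes r}\otimes V^{\otimes r}\to V^{\otimes r}$. For a subobject $S\subset V^{\otimes r}$, put
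$$\langle S\rangle=m_r(V^{\otimes r}\otimes S),\qquad S^c=\lker\big(m_r:V^{\otimes r}\otimes S\to V^{\otimes r}\big).$$

We begin with three subobjects of $V\otimes V$. Let $S_=$ be the image of $\Delta_V$, and let
$$S_<=\big\langle\operatorname{im}\big((Z\otimes\id)\Delta_Vv\big)\big\rangle.$$
For the third, put $\fn=U\cap D'\cap V^\perp$. Let $\mu:(V\otimes V)\otimes\fn\to A$ be the morphism that moves the second factor past the third by $\beta_{D'}$, and then multiplies all three in $A$. Put
$$S_\prec=(\lker\mu)^c.$$

For $a\neq b$, the subobjects $[x_a=x_b]$, $[x_a<x_b]$ and $[x_a\prec x_b]$ are obtained from $S_=$, $S_<$ and $S_\prec$ by tensoring with $V^{\otimes(r-2)}$ and permuting the factors. An atomic formula with a repeated variable is first rewritten using an extra quantified variable. The other formulas are treated recursively, after renaming bound variables:
\begin{align*}
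[\theta\wedge\theta']&=[\theta]\cap[\theta'],\\
[\neg\theta]&=[\theta]^c,\\
[\exists x_{r+1}\,\theta]&=(\id^{\otimes r}\otimes\ep)[\theta].
\end{align*}

\begin{definition}
For an $\mathcal{L}$-sentence $\theta$, the construction $C(\theta)$ runs $C_0$, forms $[\theta]\subset\one$, and demands that this inclusion be invertible.
\end{definition}

\begin{theorem}[Interpretation]\label{Thm:interpretation}
Let $\theta$ be an $\mathcal{L}$-sentence.
\begin{itemize}
\item[(1)] If $C(\theta)$ succeeds for a Kriz algebra in a locally finite tensor category, then $\theta$ holds in some finite $\mathcal{L}$-structure.
\item[(2)] The construction $C(\theta)$ succeeds for $A_\prec$ if and only if $\theta$ holds in $(I,<,\prec)$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $C_0$ succeeds in a locally finite tensor category. By Proposition \ref{Prop:finite}, $V^{\otimes r}$ is the algebra of functions on $\Omega^r$. Its ideals correspond to the subsets of $\Omega^r$. The subobjects $S_=$, $S_<$ and $S_\prec$ are ideals. The first corresponds to the diagonal, and the other two make $\Omega$ an $\mathcal{L}$-structure.

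The intersection of ideals corresponds to the intersection of subsets, and the annihilator to the complement. By non-degeneracy, $\ep$ is non-zero on every minimal idempotent of $V$. So $\id^{\otimes r}\otimes\ep$ maps the ideal of a subset of $\Omega^{r+1}$ onto the ideal of its projection to $\Omega^r$. By induction, the subobject attached to any formula is the ideal of the set that it defines. In particular $[\theta]=\one$ exactly when $\theta$ holds in $\Omega$. This proves (1).

For (2), Theorem \ref{Thm:crossing} shows that $C_0$ succeeds, and $\Omega=I$ by Lemma \ref{Lem:diagonal}. It remains to identify the two relations. By \eqref{Eq:Z},
$$(Z\otimes\id)\Delta_Vv=\sum_{l<j}(-1)^je_l\otimes e_j,$$
so $S_<$ corresponds to $<$. Next, $D\cap V^\perp=\fn_-\oplus\fn_+$, so $\fn=\fn_+$ by \eqref{Eq:p}. By Theorem \ref{Thm:crossing}, we have $\mu(e_j\otimes e_l\otimes x)=e_jxe_l$. Hence $\sum a_{jl}\,e_j\otimes e_l$ lies in $\lker\mu$ exactly when $a_{jl}=0$ for all $j\prec l$. So $S_\prec$ corresponds to $\prec$.
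\end{proof}

\section{Wildness}\label{Sec:wild}
By Theorem \ref{Thm:faithful}, each $F_\prec$ has an envelope $\UU_\prec$. It is locally finite because $\DD$ is. By Lemma \ref{Lem:invariance} and Theorem \ref{Thm:interpretation},
\begin{equation}\label{Eq:key}
C(\theta)\text{ succeeds in }\UU_\prec\iff\theta\text{ holds in }(I,<,\prec).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main1}]
A finite $\mathcal{L}$-structure is determined up to isomorphism by a single sentence. An isomorphism between two of the structures $(I,<,\prec)$ preserves $<$, so it is the identity. By \eqref{Eq:key}, different alternating orders have different envelopes.
\end{proof}

To pass from orders to graphs we use the following coding.

\begin{lemma}\label{Lem:graphs}
One can attach an alternating order $\prec_G$, on a set $I_G$, to each finite graph $G$, and compute an $\mathcal{L}$-sentence $\tau^*$ from each sentence $\tau$ about graphs, so that
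\begin{itemize}
\item[(1)] $\tau^*$ holds in $(I_G,<,\prec_G)$ if and only if $\tau$ holds in $G$;
\item[(2)] if $\tau^*$ holds in some finite $\mathcal{L}$-structure, then $\tau$ holds in some finite graph.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix \ref{App:graphs}.
\end{proof}

We put $C_\tau=C(\tau^*)$.

\begin{proof}[Proof of Theorem \ref{Main2}]
Enumerate the sentences of $T$, and choose a finite graph $G_a$ that satisfies the first $a$ of them. Since $T$ is complete, a sentence lies in $T$ if and only if it holds in $\omega$-almost every $G_a$.
The algebras $A_{\prec_{G_a}}$ form a Kriz algebra in $\DD^\omega$, and so define a monoidal functor $F_T:\PP_i\to\DD^\omega$. By Theorem \ref{Thm:faithful}, a non-zero morphism of $\PP_i$ is non-zero in every term, so $F_T$ is faithful. Let $\UU_T$ be its envelope.

By Lemma \ref{Lem:invariance}, $C_\tau$ succeeds in $\UU_T$ if and only if it succeeds for almost every $A_{\prec_{G_a}}$. By Theorem \ref{Thm:interpretation}(2) and Lemma \ref{Lem:graphs}(1), this happens if and only if $\tau\in T$. In particular $T\mapsto\UU_T$ is injective.

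Finally, let $S\subset\{3,4,\dots\}$ be infinite, and let $G_a$ be the disjoint union of the cycles whose lengths are the first $a$ elements of $S$. The sentences that hold in almost every $G_a$ form a complete pseudofinite theory. It asserts the existence of a cycle of length $s$ exactly when $s\in S$. So there are $2^{\aleph_0}$ such theories.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
If $\tau$ holds in a finite graph $G$, then $C_\tau$ succeeds in the locally finite envelope $\UU_{\prec_G}$, by Lemma \ref{Lem:graphs}(1) and \eqref{Eq:key}. Conversely, suppose that $C_\tau$ succeeds in any locally finite envelope. Then $\tau^*$ has a finite model by Theorem \ref{Thm:interpretation}(1), so $\tau$ holds in a finite graph by Lemma \ref{Lem:graphs}(2). By Trakhtenbrot's theorem, in its form for graphs, no algorithm decides whether a sentence holds in some finite graph \cite{Tra50,Lav63}.
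\end{proof}

All our examples rely on a non-zero right ideal inside the image of $p_+$, which is the non-commutative form of an endpoint of the order. The method says nothing when there is no endpoint.

\begin{question}
Does $\PP_i$ have a unique envelope in which the images of $p_+$ and $p_-$ contain no non-zero one-sided ideal? Is the set of locally finite envelopes countable?
\end{question}

\appendix

\section{Deferred proofs}

\subsection{Proof of Theorem \ref{Thm:existence}}\label{App:existence}
Axiom (K1) holds by the definition of $p_-$. Given (K1), axiom (K2) is equivalent to
\begin{equation}\label{Eq:dual}
\ep(p_+(x)\,y)+\ep(x\,p_+(y))=\ep(xy)+\ep(x)\ep(y).
\end{equation}
We check this on the summands of $A_N$.
\begin{itemize}
\item If one of $x,y$ lies in $\fn_+$ and the other in $\fn_-$, then both sides equal $\ep(xy)$. In all other cases that involve $\fn_\pm$, both sides vanish.
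\item If $x\in h_j$ and $y\in h_l$ with $j\neq l$, then $xy=0$. One term on the left equals $\ep(x)\ep(y)$ and the other vanishes.
\item If $x,y\in h_j$, then \eqref{Eq:dual} is the same identity for $q_j$. For $h_j=E$ it holds because $E$ is a Kriz algebra. Otherwise we may take $x=y=1_j$. It then reads $1+1=1+1$ for even $j$, and $0=-1+1$ for odd $j$.
\end{itemize}

Next, put $f_0=1_0$ and $f_j=1_{j-1}+1_j$ for $1\leq j\leq N$. These form a basis of the span of the $1_j$. So $A_N=U\oplus W$, where
$$U=\fn_+\oplus\bigoplus_{j\text{ even}}kf_j\oplus\bigoplus_{j\text{ odd}}h_j^+,\qquad W=\fn_-\oplus\bigoplus_{j\text{ odd}}kf_j\oplus\bigoplus_{j\text{ odd}}h_j^-.$$
By \eqref{Eq:p}, we have $p_+(1_j)=t_j$ for even $j$, and $p_+(1_j)=-t_{j-1}$ for odd $j$. Hence $p_+(f_j)=f_j$ for even $j$, and $p_+(f_j)=0$ for odd $j$. Since $\ep$ kills $h_j^\pm$, the operator $p_+$ also fixes $h_j^+$ and kills $h_j^-$. Therefore $p_+$ is the projection onto $U$ along $W$. Its dual $p_-$ is an idempotent too.

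The $f_j$ with $j$ of a fixed parity are orthogonal idempotents, and each acts on each $h_l$ by $0$ or $1$. The subobjects $h_j^\pm$ and $\fn_\pm$ are closed under multiplication, and $\fn_\pm$ are $\fh$-bimodules. So $U$ and $W$ are closed under multiplication. We have $\ep(W)=0$ and $\ep(f_0)=1$. It follows that $p_-$ is the identity on $W$ and equals $u\ep$ on $U$, so its image is $W+k1$. This is closed under multiplication, which proves (K3).

From $\ep(W)=0$ we get $\ep p_+=\ep$, and then $\ep p_-=\ep(1)\,\ep$ by (K1). Now $\ep(1)=\sum_{j=0}^N(-1)^j$ is $1$ for even $N$ and $0$ for odd $N$. This is (K4) for types $4$ and $2$.

It remains to prove $m\Delta=\id$ and (K5). Since $\Delta(x)=(x\otimes1)c$, it suffices to show that
$$mc=1,\qquad m(\id\otimes p_+)c=1.$$
Indeed, $m(\id\otimes p_-)c=1$ then follows from (K1). The copairing $c$ is the sum of the copairings of the factors of $A_N$. Multiplying by an element of one factor kills the components of $p_+$ in the other factors, so we may treat the factors separately. For a factor $h_j$ with $j\notin I$, both identities hold because $\one$ and $E$ are Kriz algebras, with $q_j$ in the role of $p_+$. For $D$, we have
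$$mc_D=\Big(\sum_{l\in I}(-1)^l\Big)\sum_{j\in I}e_{jj}=\sum_{j\in I}e_{jj},$$
and
$$m(\id\otimes p_+)c_D=\sum_{j,l\in I}(-1)^le_{jl}\,p_+(e_{lj})=\sum_{j\in I}\Big([j\text{ even}]+\sum_{l\prec j}(-1)^l\Big)e_{jj}.$$
Parities alternate along $\prec$, starting with an even number. So the inner sum is $0$ for even $j$ and $1$ for odd $j$, and every coefficient equals $1$. \qed

\subsection{Proof of Lemma \ref{Lem:graphs}}\label{App:graphs}
Let $G$ have vertices $1,\dots,a$. Let $Y_1,\dots,Y_b$ be a list of its one-element sets of vertices and its edges. Consider the set $Q\subset\mathbb{Z}^2$ that consists of
\begin{itemize}
\item the \emph{column markers} $(x,0)$, for $1\leq x\leq a$;
\item the \emph{row markers} $(0,y)$, for $1\leq y\leq b$;
\item the \emph{cells} $(x,y)$, for $x\in Y_y$.
\end{itemize}
Let $<$ compare first coordinates and then second coordinates. Let $\prec$ compare second coordinates and then first coordinates. Replace each point of $Q$ by a first and a second copy, consecutive in both orders, and add a new element that is least in both. Count positions from $0$. In either order, the first copies occupy the odd positions. So, after labelling the elements by $0,3,6,\dots$ along $<$, the order $\prec$ is alternating. This defines $(I_G,<,\prec_G)$.

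We recover $G$ by first-order formulas that do not depend on $G$. Discard the least element. The copies of row markers are the elements that are $<$ the $\prec$-least remaining element. The copies of column markers are the elements that are $\prec$ the $<$-least remaining element. All other elements are copies of cells.

For a copy of a cell, define its \emph{column} to be the last copy of a column marker before it in the order $<$. Define its \emph{row} to be the last copy of a row marker before it in the order $\prec$. For a copy of $(x,y)$, these are the second copies of $(x,0)$ and $(0,y)$.
Let $\nu(x)$ say that $x$ is the column of a copy of a cell. Let $\eta(x,x')$ say that $x\neq x'$, and that $x$ and $x'$ are the columns of two copies of cells with the same row. Every vertex lies in a one-element set $Y_y$, so $\nu$ and $\eta$ define a graph isomorphic to $G$.

Let $\tau^*$ be the conjunction of $\exists x\,\nu(x)$ with the sentence obtained from $\tau$ by restricting the quantifiers to $\nu$ and replacing adjacency by $\eta$. Then (1) holds. The formula $\eta$ is symmetric and irreflexive in every $\mathcal{L}$-structure. So in any finite model of $\tau^*$, the formulas $\nu$ and $\eta$ define a finite graph that satisfies $\tau$. This proves (2). \qed

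\end{document}
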